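\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dkt}{d_{\mathsf{KT}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\oW}{\overline{W}}
\newcommand{\defn}{\triangleq}
\newcommand{\LF}{\texttt{LocalFit}}
\newcommand{\DM}{\texttt{Demix}}

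\title{Learning Mixtures of Permutations:\\
Sharp Sample Complexity in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rankings drawn from a heterogeneous population are commonly described by a mixture of $k$ Mallows models. We study exact recovery of the central permutations on $n$ items when the weights are at least $\gamma$ and the noise parameter is $1-\eps$. Mao and Wu showed that $(\gamma\eps)^{-k^{O(k)}}\log n$ observations suffice. For every fixed $k$, we reduce this to $O(\gamma^{-2}\eps^{-2}\log n)$ plus a term that is bounded in $n$ and of order at most $\gamma^{-2}\eps^{-2\lfloor\log_2k\rfloor-2}$ up to a logarithm. The algorithm runs in time nearly linear in $n$. For $\eps\le1/2$, a lower bound shows that our sample complexity is optimal jointly in all parameters other than $k$, once the error probability is below a threshold that does not depend on $n$. The proof rests on a dimension-free lower bound, with the exact exponent, for sparse signed combinations of Mallows models. This bound also removes the restriction $k\le255$ from the known high-noise rate.
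\end{abstract}

\tableofcontents

\section{Introduction}

When voters, customers or search engines rank a common list of alternatives, their rankings seldom scatter around one consensus. It is more realistic to suppose that the population consists of a few groups, each with a consensus of its own. How many observed rankings are needed to find all of them? The answer depends on the number of alternatives, the level of noise and the size of the smallest group. This paper studies how these three quantities interact.

\subsection{Mallows mixture and related work}

Let $\cS_n$ be the set of permutations of $[n]\defn\{1,\dots,n\}$, where $\pi(i)$ is the position of item $i$. Let $\dkt(\pi,\sigma)$ be the number of pairs of items that $\pi$ and $\sigma$ order differently. The \emph{Mallows model} $M(\pi)$ with central permutation (or center) $\pi$ and noise parameter $\phi\in(0,1)$ gives $\sigma$ a probability proportional to $\phi^{\dkt(\pi,\sigma)}$ \cite{Mal57}. We observe i.i.d.\ permutations from
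\begin{equation}\label{eq:mix}
\cM=\sum_{s=1}^k w_sM(\pi_s),\qquad w_s\ge\gamma,
\end{equation}
and wish to recover the set $\{\pi_1,\dots,\pi_k\}$. The centers are arbitrary and may coincide. As in \cite{MW22}, the number $k\ge2$ is a constant, and $k$, $\phi$ and $\gamma\in(0,1/k]$ are known. We put
\[
\eps\defn1-\phi,\qquad m\defn\lfloor\log_2k\rfloor+1,\qquad m'\defn\lceil\log_2k\rceil .
\]

Identifiability of \eqref{eq:mix} follows from a determinant formula of Zagier \cite{Zag92}. It was also proved by Chierichetti et al.\ \cite{CDKL15}, who in addition clustered mixtures with well-separated centers. Awasthi et al.\ \cite{ABSV14} for $k=2$, and Liu and Moitra \cite{LM18} for every fixed $k$, gave algorithms that use polynomially many observations in $n$; they allow unknown and unequal noise parameters. De, O'Donnell and Servedio \cite{DOS18} treated the analogous model for the Cayley distance.

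The closest work, and to our knowledge the best for model \eqref{eq:mix}, is that of Mao and Wu \cite{MW22}. It contains two main results.
\begin{itemize}[leftmargin=*]
\item The centers can be recovered with probability $1-\delta$ from $\mathrm{poly}(1/\eps,1/\gamma)\log(n/\delta)$ observations. The polynomial has degree $(12k+12)^{2k+3}$ in $1/\gamma$ and degree more than $(8k+8)^{2k+2}$ in $1/\eps$. The bound on the running time grows as $n^{2(k^2+k+2)}$.
\item For equal weights, fixed $n\ge2m$ and $k\le255$, the optimal sample complexity is of order $\eps^{-2m}$. The constants depend on $n$, and the estimator searches through $(n!)^k$ mixtures. Larger $k$ is covered only under a conjecture on a group determinant.
\end{itemize}
Mao and Wu asked for an estimator that attains the second rate in time polynomial in $n$.

\subsection{Major contributions}

Our rates are expressed through
\begin{equation}\label{eq:Delta}
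\Delta\defn\min\{\eps^{m},\ \gamma\eps^{m'}\},\qquad
\kappa\defn\min\{n,\ \eps^{-1}\log(e/\gamma)\}.
\end{equation}
Note that $\gamma\eps^m\le\Delta\le\gamma\eps$, and that $\Delta=\gamma\eps^m$ unless $k$ is a power of two.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]\label{thm:inf1}
For every $k\ge2$, the centers of \eqref{eq:mix} can be recovered exactly with probability $1-\delta$ from
\[
N=O_k\Big(\frac{\log n}{\gamma^2\eps^2}+\frac{\log(\kappa/\delta)}{\Delta^2}\Big)
\]
observations, in time $n\cdot N^{O(k^2)}$.
\end{theorem}

In particular, $O_k(\gamma^{-2}\eps^{-2m}\log(n/\delta))$ observations always suffice, so the two degrees in the first result of \cite{MW22} drop to $2$ and $2m$. Moreover, the only term that is unbounded in $n$ has degree $2$ in both $1/\gamma$ and $1/\eps$, whatever the value of $k$. For fixed $n$ and $\gamma=1/k$ we obtain the rate $\eps^{-2m}$ for all $k$ with an efficient algorithm, which answers the question above.

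\begin{theorem}[Informal statement of Theorem~\ref{thm:lower}]
If $\phi\ge1/2$ and $n\ge2m$, every estimator requires
\[
\Omega_k\Big(\frac{\log n}{\gamma^2\eps^2}+\frac{\log(1/\delta)}{\Delta^2}\Big)
\]
observations.
\end{theorem}

The two bounds agree up to a factor depending only on $k$ whenever $\delta\le1/\kappa$. This holds, for example, if $\delta\le1/n$ or $\delta\le\gamma\eps$. They also agree for all $\delta\le0.1$ if either $n$ or $\phi$ is held fixed. In the remaining cases a factor of at most $\log\kappa$ separates them, and we do not close this gap.

\subsection{Sparse combinations and the exponent of the noise}

The main ingredient is the following inequality (Corollary~\ref{cor:kruskal}): for distinct $\pi_1,\dots,\pi_K\in\cS_n$,
\begin{equation}\label{eq:kruskal}
\Big\|\sum_{s=1}^K\alpha_sM(\pi_s)\Big\|_1\ge c_K\,\eps^{\lfloor\log_2K\rfloor}\max_s|\alpha_s| .
\end{equation}
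The exponent cannot be lowered. Liu and Moitra \cite{LM18} proved such a bound with $n^{-4K}\eps^{2K^2}$ in place of $\eps^{\lfloor\log_2K\rfloor}$.

We start from two known ideas. By the bisection argument of \cite{MW22}, one of $K$ permutations is singled out by $\log_2K$ pairwise comparisons. By the block method of \cite{LM18}, a comparison can be decoded exactly on the event that the compared items land next to each other. We show that each comparison costs a factor $\eps$. The difficulty is that the event itself is rare when $n$ is large, so that conditioning on it loses further powers of $\eps$.

We avoid this loss by a regularity estimate. After a random change of coordinates, the joint law of the positions of a few items is close to a piecewise rational function of bounded degree. Hence a sparse combination of such laws that is large at one point must be large on average (Proposition~\ref{prop:sup}).

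\subsection{Decoupling the size from the noise}

A union bound over small sets of items would lead to the product $\Delta^{-2}\log n$. To obtain a sum, we use a dichotomy. If the centers disagree on many items, then the observations can be split without error into groups with fewer components. If they disagree on few items, then average positions locate these items from $O(\gamma^{-2}\eps^{-2}\log n)$ observations, and the expensive tests are run only on them. Average positions were used for a single Mallows model in \cite{BM09}.

\subsection{Relation to work on Zagier's matrix}

We neither use nor prove the group determinant conjecture of \cite{MW22}. We need only that the inverse of the matrix $(\phi^{\dkt(\rho,\tau)})_{\rho,\tau\in\cS_b}$ has norm $O_b(\eps^{1-b})$. This fact is not new. The order of the pole at $\phi=1$ can be read from the Smith normal form studied by Denham and Hanlon \cite{DH97}, and the short proof we include uses a recursion of Bo\.zejko and Speicher \cite{BS94}.

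\subsection{Organization}

Section~\ref{sec:ident} presents the identifiability bounds. Section~\ref{sec:algo} gives the algorithm and the minimax lower bound. Section~\ref{sec:disc} lists what remains open, and Section~\ref{sec:proofs} contains the proofs.

\subsection{Notation}

Let $\N\defn\{1,2,\dots\}$ and $\beta\defn\log(1/\phi)$. Distributions are identified with their mass functions. A \emph{placement} of a finite set $J$ is an injection $a:J\to\N$, and we write $\ell\defn|J|$. For $B\subset J$, we denote the restriction of $a$ by $a|_B$ and, following \cite{MW22}, the induced relative order by $a\|_B:B\to[|B|]$. For two placements, $\dkt(a,x)\defn\dkt(a\|_J,x\|_J)$. Constants $c,C>0$ may change from line to line. They never depend on $n,\phi,\gamma$ or $\delta$. In running times, an arithmetic operation or a draw of a geometric variable has unit cost.

\section{Dimension-free identifiability}\label{sec:ident}

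\subsection{Marginalization through the infinite Mallows model}

Like \cite{MW22}, we work with the positions of a few items. We first change coordinates so that their law no longer involves $n$.

Let $G_1,G_2,\dots$ be i.i.d.\ with $\p\{G_t=g\}=\eps\phi^{g-1}$ for $g\in\N$. Start from $\N$, and at time $t$ remove the $G_t$th smallest remaining integer. Let $\Pi(v)$ be the time at which $v$ is removed. This is the infinite Mallows model of Gnedin and Olshanski \cite{GO10}. For a placement $a$, let $p_a$ be the law of the random placement $\Pi\circ a$.

\begin{lemma}\label{lem:embed}
Let $\sigma\sim M(\pi)$. Independently, let $0=T_0<T_1<\dots<T_n$ have independent increments, where $T_r-T_{r-1}$ is geometric on $\N$ with success probability $1-\phi^{n-r+1}$. Put $Y(i)\defn T_{\sigma(i)}$. Then $Y|_J\sim p_{\pi|_J}$ for every $J\subset[n]$.
\end{lemma}

\begin{proof}
When $h$ elements of $[n]$ remain, the next step removes one of them with probability $1-\phi^h$. Given that it does, it removes the $g$th smallest with probability proportional to $\phi^{g-1}$. So the order in which $[n]$ is removed has law $M(\id)$ and is independent of the removal times, which are distributed as $(T_r)$. Since $\sigma\circ\pi^{-1}\sim M(\id)$, the map $Y$ has the law of $\Pi\circ\pi$.
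\end{proof}

For integers $b,y\ge0$, define the height function $H(b,y)\defn|\{v\in[b]:\Pi(v)>y\}|$. Exact formulas for height functions and marginals of Mallows models appear in \cite{GO12,BB24,BC24}. The following form suits our purpose.

\begin{lemma}\label{lem:formula}
For placements $a,x$ of $J$, put $b_j\defn a(j)-a\|_J(j)$, $y_j\defn x(j)-x\|_J(j)$, and
\[
\Xi(a,x)\defn\dkt(a,x)+\sum_{j\in J}\big(y_j-b_j+2H(b_j,y_j)\big),\qquad
\Xi_0(a,x)\defn\dkt(a,x)+\|b-y\|_1 .
\]
Then $\Xi\ge\Xi_0$, and
\begin{equation}\label{eq:formula}
F_a(x)\defn\eps^{-\ell}p_a(x)=\E\,\phi^{\Xi(a,x)}\in\big[4^{-\ell}\phi^{\Xi_0(a,x)},\ \phi^{\Xi_0(a,x)}\big].
\end{equation}
Moreover, $\p\{\Pi(v)>t\}\le\phi^{t-v+1}$ for all $v\in\N$ and integers $t\ge0$.
\end{lemma}

\subsection{Lower bounds for sparse combinations}

The first tool converts a pointwise lower bound into a lower bound in total variation.

\begin{proposition}\label{prop:sup}
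For $K,\ell,R\in\N$ there is $C=C(K,\ell,R)$ such that every $f=\sum_{s=1}^K\alpha_sp_{a_s}$ satisfies
\[
\eps^{-\ell}\|f\|_\infty\le C\big(\|f\|_1+\eps^R\|\alpha\|_\infty\big).
\]
\end{proposition}

The second tool provides pointwise bounds. A \emph{block partition} for a placement $x$ is a partition $\cB$ of $J$ such that $x(B)$ consists of consecutive integers for each $B\in\cB$. We set $\cost(\cB)\defn\sum_{B\in\cB}(|B|-1)$. We say that $a$ \emph{matches} $(x,\cB)$ if $a\|_B=x\|_B$ for all $B\in\cB$.

\begin{lemma}\label{lem:block}
There is $C=C(\ell)$ such that, for every placement $x$ with a block partition $\cB$,
\[
\Big|\sum_{s:\ a_s\text{ matches }(x,\cB)}\alpha_sF_{a_s}(x)\Big|\le C\eps^{-\cost(\cB)}\Big\|\sum_s\alpha_sF_{a_s}\Big\|_\infty .
\]
\end{lemma}

These tools lead to the main result of this section. Part (a) separates mixtures with different relative orders. Part (b) will let us locate one item at a time.

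\begin{theorem}\label{thm:sep}
There is $c=c(K,\ell)>0$ such that the following hold for all $\phi\in(0,1)$ and $\alpha\in\mathbb R^K$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item If the placements $a_1,\dots,a_K$ of $J$ have distinct relative orders, then
\[
\Big\|\sum_s\alpha_sp_{a_s}\Big\|_1\ge c\,\eps^{\lfloor\log_2K\rfloor}\|\alpha\|_\infty .
\]
\item Let $J=J_0\cup\{i\}$ with $i\notin J_0\ne\varnothing$. For $s\in[K]$, let $a_s\ne a_s'$ be placements of $J$ with $a_s|_{J_0}=a'_s|_{J_0}$. If the orders $a_s\|_{J_0}$ are distinct, then
\[
\Big\|\sum_s\alpha_s(p_{a_s}-p_{a'_s})\Big\|_1\ge c\,\eps^{\lfloor\log_2K\rfloor+1}\|\alpha\|_\infty .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:kruskal}
Inequality \eqref{eq:kruskal} holds for all $n$ and $\phi$. In particular, for every $k$, distinct equally weighted Mallows $k$-mixtures are at total variation distance at least $c_k\eps^m$.
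\end{corollary}

\begin{proof}
Any $K$ distinct permutations have distinct relative orders on some set $J$ of at most $2K$ items: as long as two of them agree on $J$, add a pair on which they differ (cf.\ \cite[Lemma 6.2]{MW22}). The randomized map $\sigma\mapsto Y|_J$ contracts $\ell_1$ norms, so Theorem~\ref{thm:sep}(a) gives \eqref{eq:kruskal}. For two equally weighted mixtures, $K\le2k$ and $\|\alpha\|_\infty\ge1/k$.
\end{proof}

\section{Mallows mixture at all sizes and noise levels}\label{sec:algo}

\subsection{The subroutine}

Suppose that we know a set $V\subset[n]$ and a permutation $\pi_0$ such that every center agrees with $\pi_0$ outside $V$. The subroutine \LF\ recovers the centers from a number of observations that depends on $|V|$ but not on $n$. It uses minimum distance estimation in the manner of Yatracos \cite{Yat85,DL01}.

Given $N$ observations, transform them independently into $Y_1,\dots,Y_N$ as in Lemma~\ref{lem:embed}. For $J\subset V$ with $1\le|J|\le4k$, let $\widehat P_J$ be the empirical law of the $Y_u|_J$. A \emph{candidate on $J$} is a list of at most $k$ placements $a_s:J\to\pi_0(V)$, with weights $w_s\ge\gamma/2$ that are multiples of $1/N$ and sum to one. We denote it by its law $Q=\sum_sw_sp_{a_s}$.

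To compute with these laws we truncate them. Let $L$ be the least positive integer with $(n+L+4k)\phi^L\le1/N$, and put
\[
\tilde p_a(x)\defn\p\{\Pi\circ a=x,\ G_1,\dots,G_{n+L}\le L\}\cdot\1\{\|x-a\|_\infty\le L\},\qquad
\widetilde Q\defn\sum_sw_s\tilde p_{a_s}.
\]
Let $\cA_J$ be the collection of sets $\{x:\widetilde Q(x)>\widetilde Q'(x)\}$, where $Q,Q'$ are candidates on $J$. Define
\[
\disc_J(Q)\defn\max_{A\in\cA_J}|\widetilde Q(A)-\widehat P_J(A)| .
\]

\paragraph{Algorithm 1: \LF$(V,\pi_0,\gamma)$.} If $V=\varnothing$, return $\{\pi_0\}$. Otherwise:
\begin{enumerate}[leftmargin=*]
\item For every $J_0\subset V$ with $1\le|J_0|\le2k$ and every candidate $(a_s,w_s)_s$ on $J_0$:
\begin{enumerate}
\item Separately for each $i\in V\setminus J_0$, choose the values $(a_s(i))_s$ that minimize $\disc_{J_0\cup\{i\}}$ among candidates extending the given one, with the same weights.
\item Put $a_s=\pi_0$ outside $V$. If all the $a_s$ are now permutations, add $(a_s,w_s)_s$ to a list.
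\end{enumerate}
\item Return the set $\{a_s\}$ for the member of the list that minimizes $\max_J\disc_J(\sum_sw_sp_{a_s|_J})$.
\end{enumerate}

The set $J_0$ serves as a signature that tells the components apart, as in the noiseless algorithms of \cite{MW22}.

\begin{theorem}\label{thm:local}
Let $\gamma\in(0,1]$ and $\delta\in(0,0.1]$. Consider a Mallows mixture with $k'\le k$ distinct centers, each of weight at least $\gamma$ and equal to $\pi_0$ outside $V\ne\varnothing$. Put $\Delta_*=\Delta$ if $k'=k$, and $\Delta_*=\gamma\eps^{m'}$ if $k'<k$. If $N\ge C_k\Delta_*^{-2}\log(|V|/\delta)$, then \LF\ returns the set of centers with probability at least $1-\delta$, in time $n(|V|N\log n)^{O(k^2)}$.
\end{theorem}

\subsection{Exact recovery of the central permutations}

Let $\mu(t)\defn\E_{\sigma\sim M(\id)}[\sigma(t)]$, so that item $i$ has mean position $\mu(\pi(i))$ under $M(\pi)$. We regard permutations as vectors in $\mathbb R^n$. We write $\langle\cdot,\cdot\rangle_V$ and $|\cdot|_V$ for the Euclidean inner product and norm on the coordinates in $V$. For large constants $C_0$ and $\Lambda$, chosen in this order and depending only on $k$, set
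\begin{gather*}
N^*\defn\frac{\log n}{\gamma^2\eps^2}+\frac{\log(\kappa/\delta)}{\Delta^2},\qquad N_0\defn\lceil\Lambda N^*\rceil,\\
\tau\defn\frac{C_0}{\eps}\log\frac{nN_0}{\delta},\qquad D\defn\lceil36k\tau\rceil,\qquad d\defn400k^2D^7 .
\end{gather*}
Form $k+1$ batches of $N_0$ observations each. If $n\le d^2$, run \LF$([n],\id,\gamma)$ on one batch. Otherwise, call the following procedure on all the batches, with $h=1$.

\paragraph{Algorithm 2: \DM$(\cG,h)$.} The input $\cG$ is a set of observations from batches $h,\dots,k+1$.
\begin{enumerate}[leftmargin=*]
\item Let $N_1$ be the number of observations of $\cG$ in batch $h$, and let $\bar\sigma\in\mathbb R^n$ be their average. Let $\hat\pi$ rank the items by increasing $\bar\sigma$. \emph{Flag} position $t$ if
\[
\bar\sigma(\hat\pi^{-1}(t))>\mu(t)+\hat\gamma/8,\qquad\text{where }\hat\gamma\defn\gamma N_0/(2N_1).
\]
\item For a set $T$ of positions, let $V_T\defn\{i:|\hat\pi(i)-t|\le3D\text{ for some }t\in T\}$. Let $\cV$ consist of all singletons, the sets $V_T$ for all intervals $T$ of $d$ positions, and the set $V_T$ for the first $d$ flagged positions if there are that many.
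\item Form a graph on the observations of $\cG$ in batches $h+1,\dots,k+1$. Join $u$ and $v$ if, for all $V\in\cV$ and all vertices $u',v'\notin\{u,v\}$,
\[
|\langle\sigma_u-\sigma_v,\ \sigma_{u'}-\sigma_{v'}\rangle_V|\le2\tau\,|\sigma_{u'}-\sigma_{v'}|_V .
\]
\item If the graph is disconnected, return the union of \DM$(\cG',h+1)$ over its components $\cG'$.
\item Otherwise, let $V^*\defn\{i:t\le\hat\pi(i)<t+d\text{ for some flagged }t\}$. Let $N_2$ be the number of observations of $\cG$ in batch $k+1$. Run \LF$(V^*,\hat\pi,\gamma N_0/(2N_2))$ on them and return the result.
\end{enumerate}
The algorithm reports failure if some step is undefined or if it exceeds the time bound below.

\begin{theorem}\label{thm:main}
Let $k,n\ge2$, $\phi\in(0,1)$, $\gamma\in(0,1/k]$ and $\delta\in(0,0.1]$. Given $N=(k+1)N_0\le C_kN^*$ i.i.d.\ observations from \eqref{eq:mix}, the algorithm returns $\{\pi_1,\dots,\pi_k\}$ with probability at least $1-\delta$, in time $n\cdot N^{O(k^2)}$.
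\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $n\ge2m$, $\phi\in[1/2,1)$, $\gamma\in(0,1/k]$ and $\delta\in(0,0.1]$. Suppose that an estimator based on $N$ observations recovers the set of centers of every mixture \eqref{eq:mix} with probability at least $1-\delta$. Then
\[
N\ge c_k\Big(\frac{\log n}{\gamma^2\eps^2}+\frac{\log(1/\delta)}{\Delta^2}\Big).
\]
\end{theorem}

Some condition on $\phi$ is needed here, since without noise $O(\gamma^{-1}\log(k/\delta))$ observations suffice.

\section{Discussion}\label{sec:disc}

Three questions remain. First, the factor $\log\kappa$ comes from the union bound over subsets of $V^*$ in \LF. We expect that it can be removed, but have no proof. Second, we have not optimized the constants, which grow very quickly with $k$ because of the scale selection in Lemma~\ref{lem:isolate}. Third, we assume a common and known noise parameter, as in \cite{MW22}. Both Lemma~\ref{lem:embed} and the flagging rule use its value, so our results do not extend directly to the more general model of \cite{LM18}.

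\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:formula}}

Fix $t\ge\max_jx(j)$. The probability that the first $t$ removed integers form a given sequence is $\eps^t\phi^I$, where $I$ counts the pairs $u<v$ such that $v$ is removed by time $t$ and before $u$. Call the integers in $a(J)$ marked, and relabel the others by $\N$ in increasing order. Deleting the marked entries is a bijection from the sequences with $\Pi\circ a=x$ to all sequences of $t-\ell$ distinct unmarked integers. We split $I$ into three parts.
\begin{itemize}[leftmargin=*]
\item The unmarked pairs, together with a factor $\eps^{t-\ell}$, give the probability of the shortened sequence in the infinite Mallows model.
\item The marked pairs contribute $\dkt(a,x)$.
\item The unmarked integers smaller than $a(j)$ form the set $[b_j]$, and those removed before $a(j)$ are the first $y_j$ entries of the shortened sequence. The mixed pairs involving $a(j)$ contribute the size of the symmetric difference of these two sets. This is $y_j-b_j+2H(b_j,y_j)$, with $H$ computed from the shortened sequence.
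\end{itemize}
Summing over sequences gives $p_a(x)=\eps^\ell\E\phi^\Xi$. Since $H(b,y)\ge\max\{0,b-y\}$, we have $\Xi\ge\Xi_0$.

Let $W(b,y)\defn\phi^{-H(b,y)}$. As $y$ increases by one, $W$ stays fixed with probability $1/W$ and is otherwise multiplied by $\phi$. Its conditional mean is therefore $\phi W+\eps$. It follows that
\begin{equation}\label{eq:W}
\oW(b,y)\defn\E W(b,y)=1+\phi^y(\phi^{-b}-1),\qquad
W(b,y)\ge\max\{1,\phi^{y-b}\}\ge\tfrac12\oW(b,y).
\end{equation}
We have $\phi^\Xi=\phi^{\dkt(a,x)}\prod_j\phi^{y_j-b_j}W(b_j,y_j)^{-2}$, and the function $w\mapsto\prod_jw_j^{-2}$ is convex. Since $\phi^{y-b}\oW(b,y)^{-2}\ge\phi^{|y-b|}/4$, Jensen's inequality gives the lower bound in \eqref{eq:formula}.

Finally, $W(v,t)-W(v-1,t)\ge(\phi^{-1}-1)\1\{\Pi(v)>t\}$. By \eqref{eq:W}, the left side has mean $(\phi^{-1}-1)\phi^{t-v+1}$. \qed

\subsection{Two facts about the height function}

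\begin{lemma}\label{lem:conc}
There is an absolute constant $\eps_0\in(0,1/2]$ such that, if $\eps\le\eps_0$, then
$\E|W(b,y)/\oW(b,y)-1|^{2R}\le C_R\,\eps^R$ for all $b,y\ge0$ and $R\in\N$.
\end{lemma}

\begin{proof}
The chain $H(b,\cdot)$ starts at $b$. At level $i$ it stays with probability $\phi^i$ and otherwise moves down by one. Summing over the holding times gives the known formula (cf.\ \cite{BB24})
\[
P(h)\defn\p\{H(b,y)=h\}=\phi^{h(y-b+h)}\binom{y}{b-h}_{\!\phi}\prod_{i=h+1}^b(1-\phi^i),\qquad\max\{0,b-y\}\le h\le b,
\]
where $\binom{\cdot}{\cdot}_\phi$ is the Gaussian binomial coefficient. Hence
\[
\frac{P(h+1)}{P(h)}=\phi^{2h+1+y-b}\,\frac{1-\phi^{b-h}}{(1-\phi^{h+1})(1-\phi^{y-b+h+1})}.
\]
The last fraction decreases in $h$, so each of these ratios is at most $\phi^2$ times the previous one. Let $h_0$ be a mode. Then $P(h+t)\le\phi^{t(t-1)}P(h)$ for $h\ge h_0$, and $P(h-t)\le\phi^{t(t-1)}P(h)$ for $h\le h_0$. Summing over $h$ gives $\p\{|H-h_0|\ge t\}\le2\phi^{t(t-1)}$ for $t\in\N$.

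As $\beta\le1$, the variable $X\defn\sqrt\beta|H-h_0|$ thus satisfies $\p\{X\ge s+1\}\le2e^{-s^2}$ for $s\ge0$. Also $|\phi^{h_0}W-1|\le\sqrt\beta Xe^X$. Therefore $\E|\phi^{h_0}W-1|^{2R}\le C_R\beta^R$, and $|\phi^{h_0}\oW-1|\le C\sqrt\beta\le1/2$ if $\eps_0$ is small. Since $\beta\le2\eps$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:poly}
Fix nonnegative integers $b_j,e_j$ and $y_1\le\dots\le y_\ell$, and let $r\in[\ell]$. For integers $t\ge0$,
\[
\E\Big[\prod_{j<r}W(b_j,y_j)^{e_j}\prod_{j\ge r}W(b_j,y_j+t)^{e_j}\Big]
\]
is a polynomial in $\phi^t$ of degree at most $|e|\defn\sum_je_j$.
\end{lemma}

\begin{proof}
The vector $\mathbf W_y\defn(W(b_j,y))_j$ is a time-homogeneous Markov chain. To compute its transition operator $\mathsf T$, list the coordinates for the moment by increasing $b_j$. One step multiplies exactly the coordinates after the $i$th by $\phi$ with probability $1/w_i-1/w_{i+1}$, where $0\le i\le\ell$, $w_0=1$ and $1/w_{\ell+1}=0$. For a monomial $w^\nu$ this gives
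\[
\mathsf Tw^\nu=\phi^{|\nu|}w^\nu+\sum_{i=1}^\ell\phi^{\nu_{i+1}+\dots+\nu_\ell}(1-\phi^{\nu_i})\,\frac{w^\nu}{w_i}.
\]
The $i$th term vanishes if $\nu_i=0$. So $\mathsf T$ preserves the polynomials of degree at most $|e|$, and $\prod_{i=0}^{|e|}(\mathsf T-\phi^i)=0$ on this space. The roots are distinct, so $\mathsf T^t=\sum_{i=0}^{|e|}\phi^{it}\mathsf E_i$ there, for operators $\mathsf E_i$ that do not depend on $t$.

By repeated conditioning, the conditional mean of the product over $j\ge r$ given the first $y_r+t$ steps is $g(\mathbf W_{y_r+t})$. Here $g$ is a polynomial of degree at most $|e|$ that does not depend on $t$. The conditional mean given the first $y_r$ steps is then $(\mathsf T^tg)(\mathbf W_{y_r})$. These $y_r$ steps determine the product over $j<r$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sup}}

Since $\|f\|_\infty\le\|f\|_1$, we may assume $\eps\le\eps_0$. For a placement $x$, $r\in[\ell]$ and an integer $t\ge0$, let $x^{r,t}$ be obtained by adding $t$ to each $x(j)$ with $x\|_J(j)\ge r$. This preserves the relative order and adds $t$ to the corresponding $y_j$. Write $y_j(t)$ for the new values, and note that the $y_j$ are nondecreasing along the order of $x$.

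\paragraph{Step 1: Rational approximation.}
Fix $a$, $x$ and $r$. Put $\oW_j(t)\defn\oW(b_j,y_j(t))$ and $Z_j\defn W(b_j,y_j(t))/\oW_j(t)-1$. Then
\[
F_a(x^{r,t})=\Big(\phi^{\dkt(a,x)}\prod_j\frac{\phi^{y_j(t)-b_j}}{\oW_j(t)^2}\Big)\,\E\prod_j(1+Z_j)^{-2}.
\]
By \eqref{eq:W}, the first factor is at most $1$ and $Z_j\ge-1/2$. On $[-1/2,\infty)^\ell$, the function $\prod_j(1+z_j)^{-2}$ has bounded derivatives of order $2R$. It therefore differs from its Taylor polynomial of degree $2R-1$ at the origin by at most $C\sum_j|z_j|^{2R}$. By Lemma~\ref{lem:conc}, substituting this polynomial changes $F_a(x^{r,t})$ by at most $C\eps^R$.

By Lemma~\ref{lem:poly}, the result of the substitution is a polynomial in $\phi^t$ of bounded degree, divided by $\prod_j(\oW_j(t)/\oW_j(0))^{2R+1}$. Each ratio $\oW_j(t)/\oW_j(0)$ is affine in $\phi^t$ and lies in $(0,1]$. Let $F\defn\eps^{-\ell}f$. Summing over the $K$ placements gives polynomials $P,Q$, of degree at most some $q=q(K,\ell,R)$, such that
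\begin{equation}\label{eq:rational}
\Big|F(x^{r,t})-\frac{P(\phi^t)}{Q(\phi^t)}\Big|\le C\eps^R\|\alpha\|_\infty,\qquad0<Q(\phi^t)\le Q(1)=1\qquad\text{for all }t\ge0 .
\end{equation}

\paragraph{Step 2: Interpolation.}
Let $U\defn\lceil1/\beta\rceil$, so that $\phi^U\in[e^{-2},e^{-1}]$. For $0\le u<U$, the nodes $\phi^{u+iU}$ with $0\le i\le q$ lie in $(0,1]$, and their mutual distances are at least a constant depending on $q$. Lagrange interpolation gives $|P(1)|\le C\sum_{i=0}^q|P(\phi^{u+iU})|$. Using \eqref{eq:rational} on both sides and averaging over $u$, we obtain
\[
|F(x)|\le\frac CU\sum_{0\le t<(q+1)U}|F(x^{r,t})|+C\eps^R\|\alpha\|_\infty .
\]
This holds for every $x$ and $r$. Apply it successively with $r=1,\dots,\ell$. Different sequences of shifts lead to different placements, so
\[
|F(x)|\le CU^{-\ell}\|F\|_1+C\eps^R\|\alpha\|_\infty .
\]
Finally, $U\eps\ge1/2$, so $U^{-\ell}\|F\|_1\le2^\ell\|f\|_1$. \qed

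\subsection{Proof of Lemma~\ref{lem:block}}

Let $A_b\defn\sum_{\rho\in\cS_b}\phi^{\inv(\rho)}\rho$ in the group algebra of $\cS_b$, where $\inv$ counts inversions. The $\ell_1$ norm on this algebra is submultiplicative. We first show, by induction on $b$ and following the recursion of \cite{BS94}, that $A_b$ is invertible and
\begin{equation}\label{eq:inverse}
\|A_b^{-1}\|_1\le C_b\,\eps^{1-b}.
\end{equation}
The case $b=1$ is trivial. For $T\subset[b-1]$, let $A_T$ be the part of $A_b$ supported on the subgroup generated by the transpositions $(i,i+1)$ with $i\in T$. Let $A^T$ be the part supported on the permutations with no descent in $T$. Every permutation factors uniquely as one of the second kind times one of the first, and the inversion numbers add. Thus $A_b=A^TA_T$.

By inclusion--exclusion, $\sum_T(-1)^{|T|}A^T=\phi^{\binom b2}\rho_0$, where $\rho_0$ is the reversal. For $T\ne[b-1]$, the element $A_T$ is a product of copies of $A_{b_i}$ with $\sum_i(b_i-1)=|T|\le b-2$. By induction it is invertible, with $\|A_T^{-1}\|_1\le C\eps^{2-b}$. Since $A^{[b-1]}=1$, we get
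\[
A_b\sum_{T\ne[b-1]}(-1)^{|T|}A_T^{-1}=(-1)^b+\phi^{\binom b2}\rho_0 .
\]
By a geometric series, the right side has an inverse of norm at most $1/\eps$. This proves \eqref{eq:inverse}. The matrix $(\phi^{\dkt(\rho,\rho')})_{\rho,\rho'\in\cS_b}$ represents multiplication by $A_b$, so every row of its inverse has $\ell_1$ norm at most $C_b\eps^{1-b}$.

We now use a product test function, as in \cite{LM18}. Let $x'$ range over the placements obtained from $x$ by rearranging the items within each block. The numbers $y_j$ are constant on each block and are the same for all $x'$. The order of two items in different blocks is also the same for all $x'$. By \eqref{eq:formula},
\[
F_a(x')=\psi_a\prod_{B\in\cB}\phi^{\dkt(a\|_B,\,x'\|_B)},
\]
where $\psi_a$ does not depend on $x'$. If $a$ matches $(x,\cB)$, then $\psi_a=F_a(x)$. Let $g$ be the tensor product over $B\in\cB$ of the rows indexed by $x\|_B$ of the inverse matrices. Then
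\[
\sum_{x'}g(x')F_a(x')=F_a(x)\,\1\{a\text{ matches }(x,\cB)\}
\]
for every $a$, and $\|g\|_1\le C\eps^{-\cost(\cB)}$. The lemma follows by linearity. \qed

\subsection{Isolating one component}

Two items singled out by bisection may be far apart, and then they cannot be put in one block cheaply. The next lemma handles this by applying bisection only to placements that are close to a heaviest one.

\begin{lemma}\label{lem:isolate}
Let $\phi\ge\phi_0>0$ and $\eta\in(0,1)$. Let $a_1,\dots,a_K$ be placements of $J$ with distinct relative orders, and let $\omega_s\ge0$ satisfy $\max_s\omega_s=1$. Then there exist a placement $x$, a block partition $\cB$ for $x$ with $\cost(\cB)\le\lfloor\log_2K\rfloor$, an index $s^*$, and a number $\theta$ with $0<c(K,\ell,\phi_0,\eta)\le\theta\le1$, such that:
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $a_{s^*}$ matches $(x,\cB)$, and $\omega_{s^*}\phi^{\|a_{s^*}-x\|_1}\ge\theta$;
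\item every other $a_s$ that matches $(x,\cB)$ has $\omega_s\phi^{\|a_s-x\|_1}\le\eta\theta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\omega_1=1$, and let $u_s\defn\omega_s\phi^{\|a_s-a_1\|_1}$. Define
\[
\nu(\xi)\defn\phi_0^{2\ell^3}\xi^{\ell^2},\qquad\xi_0\defn1,\qquad\xi_{i+1}\defn\eta\,\xi_i^2\,\nu(\xi_i)^3 .
\]
One of the $K$ disjoint intervals $[\xi_{i+1},\xi_i)$, $0\le i<K$, contains none of $u_2,\dots,u_K$. For this $i$, write $\xi=\xi_i$ and $\nu=\nu(\xi)$, and set $\theta\defn\xi\nu$ and $S\defn\{s:u_s\ge\xi\}$. Then $1\in S$, and $\|a_s-a_1\|_1\le\lambda\defn\beta^{-1}\log(1/\xi)$ for $s\in S$.

Apply the bisection of \cite[Lemma 6.1]{MW22} to $S$: while at least two indices remain, pick a pair of items on whose order they do not all agree, and keep the smaller side. After at most $\lfloor\log_2K\rfloor$ steps one index $s^*$ remains. Every other member of $S$ disagrees with it on some chosen pair. Let $\cB$ consist of the connected components of the graph on $J$ formed by the chosen pairs. Its cost is at most the number of pairs.

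Each chosen pair $\{j,j'\}$ is ordered differently by $a_1$ and by some $a_s$ with $s\in S$. Hence $|a_1(j)-a_1(j')|\le\|a_1-a_s\|_1\le\lambda$, and each $a_1(B)$ has diameter at most $\ell\lambda$. Build $x$ one block at a time. Put $B$ in the first free interval of length $|B|$ that starts at or after $\min a_1(B)$, and order it as $a_{s^*}$ does. The occupied positions rule out at most $\ell^2$ starting points. So $\|x-a_1\|_\infty\le\ell\lambda+2\ell^2$, and consequently $\phi^{\|x-a_1\|_1}\ge\nu$.

The triangle inequality now gives $\omega_{s^*}\phi^{\|a_{s^*}-x\|_1}\ge u_{s^*}\nu\ge\theta$. Any other matching index $s$ lies outside $S$, so $\omega_s\phi^{\|a_s-x\|_1}\le u_s/\nu\le\xi_{i+1}/\nu=\eta\theta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Normalize $\|\alpha\|_\infty=1$. Let $f$ be the signed combination in question, let $F\defn\eps^{-\ell}f$, and let $r\defn\lfloor\log_2K\rfloor$. The ranks $a\|_J(j)$ and $x\|_J(j)$ differ by at most $\min\{\ell,\dkt(a,x)\}$. Therefore
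\begin{equation}\label{eq:metric}
\Xi_0(a,x)\ge\|a-x\|_\infty,\qquad\big|\Xi_0(a,x)-\|a-x\|_1\big|\le2\ell^2 .
\end{equation}

\paragraph{Low noise.}
By \eqref{eq:formula} and \eqref{eq:metric}, $1-p_a(a)\le\sum_{t\ge1}(2t+1)^\ell\phi^t$. This is at most $1/4$ if $\phi\le\phi_0$, for a suitable $\phi_0=\phi_0(\ell)>0$. Then $p_a$ is within $\ell_1$ distance $1/2$ of the point mass at $a$. In both parts of the theorem all the placements are distinct, so $\|f\|_1\ge1/2$.

\paragraph{Reduction to a pointwise bound.}
From now on let $\phi\ge\phi_0$. By \eqref{eq:formula} and \eqref{eq:metric}, there are $c_1,C_1>0$ depending only on $\ell$ such that
\begin{equation}\label{eq:envelope}
c_1\phi^{\|a-x\|_1}\le F_a(x)\le C_1\phi^{\|a-x\|_1}.
\end{equation}
It suffices to prove $\|F\|_\infty\ge c\eps^r$ in part (a) and $\|F\|_\infty\ge c\eps^{r+1}$ in part (b). Indeed, Proposition~\ref{prop:sup} with $R=r+2$ then gives the theorem when $\eps$ is below a constant depending on $K$ and $\ell$. For larger $\eps$ we use $\|f\|_1\ge\eps^\ell\|F\|_\infty$.

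\paragraph{Part (a).}
Apply Lemma~\ref{lem:isolate} with $\omega_s=|\alpha_s|$ and $\eta=c_1/(2KC_1)$. By \eqref{eq:envelope}, the left side in Lemma~\ref{lem:block} is at least $c_1\theta-KC_1\eta\theta^2\ge c_1\theta/2$. Hence $\|F\|_\infty\ge c\eps^r$.

\paragraph{Part (b).}
Exchanging $a_s$ with $a_s'$ and changing the sign of $\alpha_s$ if needed, assume $h_s\defn a_s(i)-a'_s(i)>0$. Put
\[
\lambda_s\defn1-\phi^{h_s}\ge\eps,\qquad g_s\defn F_{a_s}-F_{a'_s},\qquad\varrho_s(x)\defn\sum_{j\in J_0}|a_s(j)-x(j)| .
\]
We claim that
\begin{align}
|g_s(x)|&\le2C_1\lambda_s\phi^{\varrho_s(x)}&&\text{for all }x,\label{eq:upper}\\
g_s(x)&\ge\frac{\lambda_s}{2\ell}F_{a_s}(x)&&\text{if }x(i)\ge a_s(i)+\varrho_s(x)+\ell+\frac{(\ell+1)\log4}{\beta}.\label{eq:lower}
\end{align}

To prove this, drop the index $s$, and let $I\defn\{j\in J_0:a'(i)<a(j)<a(i)\}$. Let $b,b'$ correspond to $a,a'$ as in Lemma~\ref{lem:formula}. Then $b_j=b'_j+\1\{j\in I\}$ for $j\in J_0$, and $b_i=b'_i+z$ with $z\defn h-|I|\ge1$. Since $|I|\le\ell-1$, we have $h\le\ell z$. Increasing $b$ from $v-1$ to $v$ changes $y-b+2H(b,y)$ by $2\cdot\1\{\Pi(v)>y\}-1\in\{\pm1\}$. Also, $a$ and $a'$ order exactly $|I|$ pairs differently. Thus $\Xi=\Xi(a,x)$ and $\Xi'=\Xi(a',x)$ satisfy $|\Xi-\Xi'|\le2|I|+z\le2h$. It follows that $|g(x)|\le(1-\phi^{2h})\max\{F_a(x),F_{a'}(x)\}$, and \eqref{eq:envelope} gives \eqref{eq:upper}.

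Under the condition in \eqref{eq:lower}, $x$ puts $i$ after every item of $I$, so $\dkt(a,x)=\dkt(a',x)-|I|$. This offsets the changes in the terms indexed by $j\in I$, and leaves
\[
\Xi-\Xi'\le\sum_{v=b'_i+1}^{b_i}\big(2\cdot\1\{\Pi(v)>y_i\}-1\big).
\]
Let $\p'$ be the probability measure with density $\phi^{\Xi'}/\E\phi^{\Xi'}$, and let $\E'$ be its expectation. By Lemma~\ref{lem:formula}, this density is at most $4^\ell$. For $v\le b_i$, the same lemma gives
\[
\p'\{\Pi(v)>y_i\}\le4^\ell\phi^{y_i-b_i}\le4^\ell\phi^{x(i)-a(i)-\ell}\le1/4 .
\]
So $\E'[\Xi-\Xi']\le-z/2$, and Jensen's inequality yields $F_a(x)/F_{a'}(x)=\E'\phi^{\Xi-\Xi'}\ge\phi^{-z/2}$. Since $\lambda\le1-\phi^{\ell z}\le2\ell(1-\phi^{z/2})$, this proves \eqref{eq:lower}.

Now let $\Omega\defn\max_s|\alpha_s|\lambda_s\ge\eps$. Apply Lemma~\ref{lem:isolate} to the placements $a_s|_{J_0}$, with $\omega_s=|\alpha_s|\lambda_s/\Omega$ and with $\eta$ to be chosen. Extend the resulting $x$ to $J$ by taking for $x(i)$ the least free position that satisfies the condition in \eqref{eq:lower} for $s^*$. Add the block $\{i\}$ to $\cB$. This does not change the cost, and $a_s$ matches if and only if $a'_s$ does.

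By \eqref{eq:envelope} and \eqref{eq:lower}, $g_{s^*}(x)\ge c_2\lambda_{s^*}\phi^{2\varrho_{s^*}(x)}$, where $c_2>0$ depends only on $\ell$. As $\omega_{s^*}\le1$, this gives $|\alpha_{s^*}|g_{s^*}(x)\ge c_2\Omega\theta^2$. By \eqref{eq:upper}, every other matching index has $|\alpha_sg_s(x)|\le2C_1\Omega\eta\theta^2$. Take $\eta\le c_2/(4KC_1)$. Then the left side in Lemma~\ref{lem:block} is at least $c_2\eps\theta^2/2$, and so $\|F\|_\infty\ge c\eps^{r+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

\paragraph{Truncation and time complexity.}
If $G_1,\dots,G_{n+L}\le L$, then $\Pi(v)>v-L$ for all $v\in[n]$. With the tail bound in Lemma~\ref{lem:formula}, this gives $\|p_a-\tilde p_a\|_1\le(n+L+4k)\phi^L\le1/N$. On the same event, after $t$ steps the integer $a(j)$ has been removed, or has rank at most $L$ among the remaining integers, or has rank exactly $a(j)-t$. These ranks form a Markov chain with at most $(L+2)^\ell$ states at each time. So dynamic programming computes $\tilde p_a(x)$ in time $(n+L)(L+2)^{O(k)}$.

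There are $(|V|N)^{O(k^2)}$ candidates, and each $\widetilde Q$ is supported on at most $k(2L+1)^{4k}$ points. Since $N\ge\eps^{-2}$, we have $L\le N^{O(1)}\log n$. The time bound follows.

\paragraph{Concentration.}
Round the true weights to multiples of $1/N$ that sum to one, moving each by at most $1/N\le\gamma/2$. Let $Q_J^*$ be the candidate on $J$ given by the true centers and the rounded weights.

For $2k$ fixed placements, the sets $\{\sum_s\alpha_s\tilde p_{a_s}>0\}$ with $\alpha\in\mathbb R^{2k}$ form a class of VC dimension at most $2k$. Over such a class, empirical and true probabilities differ by at most $C\sqrt{(k+t)/N}$ with probability at least $1-e^{-t}$ \cite[Chapters 2--4]{DL01}. Take a union bound over the $|V|^{O(k^2)}$ choices of $J$ and of the placements. With probability at least $1-\delta$,
\[
\disc_J(Q_J^*)\le\zeta\defn C\sqrt{\log(|V|/\delta)/N}\qquad\text{for all }J,
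\]
where $C=C(k)$ also absorbs the rounding and truncation errors. We work on this event.

For candidates $Q,Q'$ on $J$, the definition of $\cA_J$ gives $\|\widetilde Q-\widetilde Q'\|_1\le2\disc_J(Q)+2\disc_J(Q')$. Hence
\begin{equation}\label{eq:close}
\disc_J(Q)\le\zeta\quad\Longrightarrow\quad\|Q-Q_J^*\|_1\le4\zeta+2/N\le6\zeta .
\end{equation}
By taking $C_k$ large, we can make $6\zeta/\Delta_*$ smaller than any given constant depending on $k$.

\paragraph{The true mixture is listed.}
Distinct permutations that agree outside $V$ have distinct relative orders on $V$. As in Corollary~\ref{cor:kruskal}, the centers therefore have distinct relative orders on some $J_0\subset V$ with $1\le|J_0|\le2k$. Consider the iteration that starts from $Q^*_{J_0}$. For $i\in V\setminus J_0$, the chosen extension $Q$ on $J=J_0\cup\{i\}$ has $\disc_J(Q)\le\zeta$.

Suppose that $Q$ misplaces $i$ in exactly $K\ge1$ components. Then $Q_J^*-Q$ has the form in Theorem~\ref{thm:sep}(b). If $K\le k-1$, its norm is at least $c\gamma\eps^{m'}$, because $\lfloor\log_2(k-1)\rfloor+1=m'$. If $K=k$, then $k'=k$ and some weight is at least $1/k$, so its norm is at least $c\eps^m$. In both cases the norm is at least $c\Delta_*$, contradicting \eqref{eq:close}. So the true centers, with the rounded weights, enter the list.

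\paragraph{The output is correct.}
It follows that every marginal of the selected mixture has $\disc_J\le\zeta$. Suppose that its set of centers is wrong. Let $K\le2k$ be the number of distinct permutations among the true and the selected centers. Choose $J\subset V$ with $|J|\le4k$ on which they have distinct relative orders, and apply Theorem~\ref{thm:sep}(a) to the difference of the two marginals.

Some permutation occurs in only one of the two mixtures, so $\|\alpha\|_\infty\ge\gamma/2$. If $K\le2k-1$, the norm is at least $c\gamma\eps^{m'}$, because $\lfloor\log_2(2k-1)\rfloor=m'$. If $K=2k$, then $k'=k$ and the two sets are disjoint, so $\|\alpha\|_\infty\ge1/k$ and the norm is at least $c\eps^m$. Again this contradicts \eqref{eq:close}. \qed

\subsection{Basic facts about mean positions}

\begin{lemma}\label{lem:mean}
For $\sigma\sim M(\pi)$, call $z\defn\sigma-\mu\circ\pi\in\mathbb R^n$ its noise vector.
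\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item For a unit vector $\xi$ and $t\ge1/\eps$, we have $\p\{|\langle z,\xi\rangle|>t\}\le4e^{-c\eps t}$.
\item If $\bar z$ is the average of $N$ independent noise vectors with arbitrary centers, then $\p\{|\bar z(i)|\ge t\}\le4e^{-cN\eps^2t^2}$ for $0<t\le1$.
\item If $n\ge16/\eps^2$, then $\mu(t+1)-\mu(t)\ge1/4$ for all $t\in[n-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By relabeling, take $\pi=\id$. Then $\sigma(t)=t+R_t-L_t$, where $R_t$ counts the items $j>t$ placed before $t$, and $L_t$ counts the items $j<t$ placed after $t$. By the repeated insertion construction \cite{DPR04}, the $L_t$ are independent, with $\p\{L_t=u\}\propto\phi^u$ on $\{0,\dots,t-1\}$. By symmetry, the $R_t$ are independent and have the analogous laws on $\{0,\dots,n-t\}$. Each of these variables is at least $u$ with probability at most $e^{-\eps u}$. Parts (a) and (b) follow from Bernstein's inequality for sub-exponential variables \cite[Section 2.8]{Ver18}, applied to the two families separately.

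For (c), let $g(u)$ be the mean of this truncated geometric law on $\{0,\dots,u\}$, and let $e(u)\defn g(u)-g(u-1)$. Then $\mu(t)=t+g(n-t)-g(t-1)$, so
\[
\mu(t+1)-\mu(t)=1-e(t)-e(n-t).
\]
The left side is nonnegative for all $n$ and $t$, because exchanging the items $t$ and $t+1$ when they are in the correct order multiplies the probability by $\phi$. Taking $n=2u$ and $t=u$ shows that $e(u)\le1/2$ for all $u$. The top value $u$ has probability at most $\phi^u$, so also $e(u)\le u\phi^u\le2/(\eps^2u)$. This is at most $1/4$ for $u=\max\{t,n-t\}\ge8/\eps^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Merge equal centers, so that there are at most $k$ distinct ones, each of weight at least $\gamma$. The \emph{label} of an observation is the index of the component that generated it.

\paragraph{Step 1: The sample size.}
We claim that for any $C'=C'(k)$, a sufficiently large $\Lambda$ ensures
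\begin{equation}\label{eq:size}
N_0\ge\frac{C'\log(n/\delta)}{\gamma^2\eps^2}\qquad\text{and}\qquad N_0\ge\frac{C'\log(\min\{n,d^2\}/\delta)}{\Delta^2}.
\end{equation}
The first bound holds because $\Delta\le\gamma\eps$. The second is clear if $\kappa=n$. Otherwise $\kappa=\eps^{-1}\log(e/\gamma)$. Since $N^*\le2\gamma^{-2}\eps^{-2m}\log(n/\delta)$, we then have $\tau\le C\kappa^2\delta^{-1}(\log\Lambda)(\log n)$, where $C$ does not depend on $\Lambda$. So
\[
\log d\le C\big(\log(\kappa/\delta)+\log\log\Lambda+\log\log n\big).
\]
Furthermore, $\log\log n\le\eps^{2m}\log n+2m\log\kappa$ and $\eps^{2m}\Delta^{-2}\le\gamma^{-2}$. Therefore $\Delta^{-2}\log(d^2/\delta)\le CN^*\log\log\Lambda$ for large $\Lambda$, which proves \eqref{eq:size}.

If $n\le d^2$, Theorem~\ref{thm:local} now shows that the output is correct. So assume $n>d^2$. Then $n\ge16/\eps^2$, and Lemma~\ref{lem:mean}(c) applies.

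\paragraph{Step 2: The good event.}
For a nonempty set $S$ of labels and $h\in[k]$, let $\cG_{S,h}$ consist of all observations in batches $h,\dots,k+1$ whose label is in $S$. Consider the quantities computed by \DM$(\cG_{S,h},h)$, whether or not this call is actually made. We claim that with probability at least $1-\delta$, the following hold for all of the at most $k2^k$ pairs $(S,h)$.
\begin{enumerate}[leftmargin=*,label=(E\arabic*)]
\item Each label $s$ occurs at least $w_sN_0/2\ge2$ times in each batch.
\item The average noise vector of $\cG_{S,h}$ in batch $h$ satisfies $\|\bar z\|_\infty<\hat\gamma/8$.
\item For each vertex $u$ of the graph and each $V\in\cV$, we have $|\langle z_u,\xi\rangle_V|\le\tau|\xi|_V$ whenever $\xi$ is a coordinate vector, a vector $\mu\circ\pi_s-\mu\circ\pi_{s'}$, or a vector $\sigma_{u'}-\sigma_{v'}$ with $u',v'\ne u$.
\item Let $w_S\defn\sum_{s\in S}w_s$. If $N_2\ge w_SN_0/2$, $|V^*|\le d^2$, and all $\pi_s$ with $s\in S$ agree with $\hat\pi$ outside $V^*$, then the call to \LF\ in step 5 of \DM\ returns $\{\pi_s:s\in S\}$.
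\end{enumerate}
We show that each of these fails with probability at most $\delta/4$, restricting to (E1) in the case of (E2). For (E1) this is a Chernoff bound. For (E2), condition on the labels and use Lemma~\ref{lem:mean}(b) and \eqref{eq:size}; on (E1) we have $\hat\gamma\le1$ and $N_1\hat\gamma^2\ge\gamma^2N_0/4$. For (E3), note that given the labels, $z_u$ is independent of $\cV$ and of the other observations. There are at most $C(nN_0)^3$ inequalities, so Lemma~\ref{lem:mean}(a) suffices if $C_0$ is large.

For (E4), condition on batch $h$ and on $N_2$; these determine whether its hypotheses hold. The case $V^*=\varnothing$ is trivial. The $N_2$ observations are i.i.d.\ from $\sum_{s\in S}(w_s/w_S)M(\pi_s)$. Under the hypotheses, the weights of this mixture are at least $\gamma'\defn\gamma N_0/(2N_2)$. If $S$ contains all labels, then $N_2=N_0$ and $\Delta_*\ge\Delta/2$ in Theorem~\ref{thm:local}. Otherwise $|S|<k$, so $\Delta_*=\gamma'\eps^{m'}$. In both cases $N_2\Delta_*^2\ge N_0\Delta^2/4$. By \eqref{eq:size}, Theorem~\ref{thm:local} applies with error probability $\delta/(4k2^k)$.

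From now on we assume (E1)--(E4) and fix $(S,h)$. The word ``center'' refers to the $\pi_s$ with $s\in S$.

\paragraph{Step 3: The graph.}
If $u$ and $v$ have the same label, then $\sigma_u-\sigma_v=z_u-z_v$, so they are adjacent by (E3). Hence, if the graph is disconnected, its components are sets $\cG_{S',h+1}$, where the $S'$ form a nontrivial partition of $S$.

Suppose next that adjacent vertices $u,v$ have labels $s\ne s'$. Choose two other vertices $u',v'$ with labels $s,s'$. Put $\nu\defn\mu\circ\pi_s-\mu\circ\pi_{s'}$ and $\xi\defn\sigma_{u'}-\sigma_{v'}=\nu+z_{u'}-z_{v'}$. For $V\in\cV$, adjacency and (E3) give
\[
|\nu|_V^2-2\tau|\nu|_V\le\langle\nu,\xi\rangle_V\le4\tau|\xi|_V\le4\tau\big(|\nu|_V+2\tau|V|^{1/2}\big).
\]
Thus $|\nu|_V\le9\tau|V|^{1/4}$. By Lemma~\ref{lem:mean}(c), $|\pi_s-\pi_{s'}|_V\le36\tau|V|^{1/4}$. If the graph is connected, any two labels are linked by fewer than $k$ such steps, so
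\begin{equation}\label{eq:near}
|\pi_s-\pi_{s'}|_V\le D|V|^{1/4}\qquad\text{for all }s,s'\in S\text{ and }V\in\cV .
\end{equation}

\paragraph{Step 4: The flags.}
Call $t\in\{0,\dots,n\}$ a \emph{cut} if all centers have the same set of items in their first $t$ positions. A \emph{segment} is an interval of positions $\{t+1,\dots,t'\}$, where $t<t'$ are consecutive cuts. It is \emph{long} if it has more than one position.

We have $\bar\sigma=\sum_{s\in S}\hat w_s\,\mu\circ\pi_s+\bar z$, where the empirical label frequencies satisfy $\hat w_s\ge\hat\gamma$ by (E1). If all centers put $i$ before $j$, then so does $\hat\pi$, by (E2) and Lemma~\ref{lem:mean}(c). In particular, $\hat\pi$ assigns to each segment the same items as the centers do.

If $\{t\}$ is a segment, then $t$ is not flagged, by (E2). Suppose instead that $t$ is the first position of a long segment, and let $i=\hat\pi^{-1}(t)$. Then $\pi_s(i)\ge t$ for all $s\in S$. The inequality is strict for some $s$, since $t$ is not a cut. So $\bar\sigma(i)>\mu(t)+\hat\gamma/4-\hat\gamma/8$, and $t$ is flagged.

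\paragraph{Step 5: A connected graph leaves few items undecided.}
Assume \eqref{eq:near}. Singletons give $|\pi_s(i)-\pi_{s'}(i)|\le D$ for all $i$. So if $\pi_s(j)>\pi_s(i)+2D$, then all centers put $i$ before $j$, and so does $\hat\pi$. It follows that $|\hat\pi(i)-\pi_s(i)|\le2D$ for all $i$ and all $s\in S$.

Call an item \emph{moving} if its position is not the same in all centers. If $t$ lies in a long segment, then $t-1$ or $t$ is not a cut. So there are a moving item $i$ and $s,s'\in S$ with $\pi_s(i)\le t\le\pi_{s'}(i)$. This item satisfies $|\hat\pi(i)-t|\le3D$.

Suppose that one of the sets $T$ used to form $\cV$ is contained in the union of the long segments. An item is within $3D$ of at most $7D$ positions, so $V_T$ contains at least $d/(7D)$ moving items. Also $|V_T|\le7Dd$. Fixing $s'\in S$ and using \eqref{eq:near}, we get
\[
\frac d{7D}\le\sum_{s\in S}|\pi_s-\pi_{s'}|_{V_T}^2\le kD^2(7Dd)^{1/2}.
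\]
This means $d\le343k^2D^7$, contrary to the choice of $d$.

Hence every segment has fewer than $d$ positions. Since flagged positions lie in long segments, there are also fewer than $d$ of them, so $|V^*|\le d^2$. By Step 4, $V^*$ contains all items of all long segments, and the centers agree with $\hat\pi$ outside $V^*$. By (E1) and (E4), \LF\ returns $\{\pi_s:s\in S\}$.

\paragraph{Step 6: Conclusion.}
By Step 3 and induction, every call has the form \DM$(\cG_{S,h},h)$ with $|S|\le k-h+1$. The recursion therefore stops by depth $k$, after fewer than $2k$ calls. The label sets of the terminal calls partition the set of all labels. By Step 5, the output is correct.

For the time bound, note that $D$, $d$ and $\log n$ are at most $N^{O(1)}$. The collection $\cV$ has at most $2n+1$ members, each of size at most $7Dd$. So steps 1--3 of each call take time $nN^{O(1)}$. Whether or not $n\le d^2$, \LF\ is run only with $|V|\le d^2$, and so takes time $nN^{O(k^2)}$. \qed

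\subsection{Proof of Theorem~\ref{thm:lower}}

It suffices to bound $N$ below by each of the two terms separately. Write $M_0\defn M(\id)$. Since $\phi\ge1/2$, we have $|1-\phi^{\pm1}|\le2\eps$. We use the following standard facts \cite[Chapter 2]{Tsy09}: $\mathsf{KL}\le\chi^2$; Fano's inequality; and the bound $\frac12e^{-\mathsf{KL}}$ on the sum of the two error probabilities of a test.

\paragraph{The first term.}
For $j\in[n-1]$, let $\rho_j$ exchange $j$ and $j+1$, and let $\cM_j\defn(1-\gamma)M_0+\gamma M(\rho_j)$. Splitting the first weight into $k-1$ equal parts puts $\cM_j$ in the form \eqref{eq:mix}. The ratio $M(\rho_j)/M_0$ takes the values $\phi^{\pm1}$, so $\chi^2(\cM_j\|M_0)\le4\gamma^2\eps^2$. The $n-1$ sets of centers are distinct, so Fano's inequality gives
\[
0.9\log(n-1)\le4N\gamma^2\eps^2+\log2 .
\]
As $n\ge4$, it follows that $N\ge c\gamma^{-2}\eps^{-2}\log n$.

\paragraph{The second term.}
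We use the parity construction of \cite{LM18,MW22}, with a common component added. Let $r\le m$. For $v\in\{0,1\}^r$, let $\pi_v$ exchange $2j-1$ and $2j$ for each $j$ with $v_j=1$. For $0<w\le2^{1-r}$, define
\[
\cM_\pm\defn(1-2^{r-1}w)M_0+w\sum_{v:\ (-1)^{\|v\|_1}=\pm1}M(\pi_v).
\]
These two mixtures have different sets of centers. Let $e_j(\sigma)=1$ if $\sigma(2j-1)<\sigma(2j)$, and $e_j(\sigma)=-1$ otherwise. Then $M(\pi_v)=M_0\prod_j\phi^{v_je_j}$. Consequently,
\[
\cM_+-\cM_-=wM_0\prod_{j=1}^r(1-\phi^{e_j}),\qquad\cM_-\ge2^{-r}M_0,\qquad\chi^2(\cM_+\|\cM_-)\le8^rw^2\eps^{2r}.
\]
(The first identity also shows that the exponent in \eqref{eq:kruskal} is sharp.) If both mixtures have the form \eqref{eq:mix}, then $2\delta\ge\frac12\exp(-8^rNw^2\eps^{2r})$. Since $\delta\le0.1$, this gives $N\ge c_kw^{-2}\eps^{-2r}\log(1/\delta)$.

First take $r=m'$ and $w=\gamma$. Then $2^{r-1}<k$, and the weight $1-2^{r-1}\gamma$ splits into $k-2^{r-1}$ parts, each at least $\gamma$. So both mixtures have the form \eqref{eq:mix}, and $N\ge c_k(\gamma\eps^{m'})^{-2}\log(1/\delta)$. This is the claimed bound unless $k$ is a power of two. In that case we may also take $r=m$ and $w=1/k$, which gives $N\ge c_k\eps^{-2m}\log(1/\delta)$. \qed

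\end{document}
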